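\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tX}{\widetilde X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\tc}{\mathsf c}
\newcommand{\tw}{\mathsf w}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}

\title[Counting cone-pieces and wall-pieces]{Asphericity of cubical presentations: counting cone-pieces and wall-pieces}
\author{Claude}
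\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove asphericity theorems for cubical presentations under conditions that count cone-pieces and wall-pieces separately. In any dimension, the reduced coned-off space is contractible provided that every essential closed path made of at most seven pieces uses at least six cone-pieces. This contains both the classical $C(6)$ theorem and the cubical $C(9)$ theorem, and yields classifying spaces for proper actions. For square complexes with relators homotopy equivalent to graphs, we determine exactly which conditions on the two counts force asphericity.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how little small cancellation is needed to make a cubical presentation $X^*=\langle X\mid\{Y_i\}_{i\in I}\rangle$ aspherical. Here $X$ is a non-positively curved cube complex, the maps $Y_i\to X$ are local isometries, and $X^*$ is obtained by coning them off. We write $G=\pi_1X^*$. The \emph{reduced space} $\bar X^*$ is the universal cover of $X^*$ with repeated cones identified.

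Lyndon proved that classical $C(6)$ presentations without proper powers are aspherical \cite{Lyn}, and Gruber proved the graphical analogue \cite{Gru}. For cubical presentations, Arenas showed that $\bar X^*$ is contractible under the $C(9)$ condition, first when $\dim X\le2$ and the $Y_i$ are homotopy equivalent to graphs \cite{Ar1}, and then in all dimensions \cite{Ar2}. Both proofs rest on Jankiewicz's Greendlinger lemma \cite{Jan}. These cubical theorems do not contain Lyndon's, and they become false if $9$ is replaced by $6$. The reason is that a cubical presentation has two kinds of pieces, which the $C(n)$ conditions do not distinguish.

Call an essential closed path in some $Y_i$ an \emph{$(a,b)$-cycle} if it is a concatenation of $a$ cone-pieces and $b$ wall-pieces, in any order. Our main result is the following.

\begin{theorem}\label{thm:A}
Let $X^*$ be a cubical presentation in which every $(a,b)$-cycle satisfies
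\begin{equation}\label{A}\tag{A}
a\ge6\quad\text{or}\quad a+b\ge8.
\end{equation}
Then $\bar X^*$ is contractible. If $X^*$ is minimal, then it is a $K(G,1)$, and
$\gd(G)\le\sup\{\gd(\pi_1X),\ \gd(\pi_1Y_i)+1: i\in I\}$.
\end{theorem}

Minimality is the cubical form of having no proper powers. Nothing is assumed about dimension, compactness or the number of relators. Condition \eqref{A} follows from $C(8)$, hence from $C(9)$. When $X$ is a graph there are no non-trivial wall-pieces, and \eqref{A} is exactly $C(6)$. So Theorem~\ref{thm:A} contains all the asphericity theorems just cited.

In the setting of \cite{Ar1} we find the weakest possible condition on the two counts.

\begin{theorem}\label{thm:B}
Suppose that $\dim X\le2$, that each $Y_i$ is homotopy equivalent to a graph, and that every $(a,b)$-cycle satisfies
\begin{equation}\label{B}\tag{B}
2a+b\ge12\quad\text{or}\quad b\ge4.
\end{equation}
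Then $\bar X^*$ is contractible. If $X^*$ is minimal, then it is a $K(G,1)$ and $\gd(G)\le2$.

Conversely, if $(a_0,b_0)$ violates \eqref{B}, there is a finite minimal cubical presentation with $\dim X=2$, with circles as relators and with $X^*\cong S^2$, in which every $(a,b)$-cycle has $a\ge a_0$ and $b\ge b_0$.
\end{theorem}

Without minimality, the reduced space accounts for the torsion.

\begin{theorem}\label{thm:proper}
Assume the hypotheses of Theorem~\ref{thm:A} or of Theorem~\ref{thm:B}. If $X$ is finite dimensional and each $\pi_1Y_i$ has finite index in $\Stab_{\pi_1X}(\widetilde Y_i)$, then $\bar X^*$ is a model for $\underline EG$, and
$\cd_{\mathbb Q}(G)\le\sup\{\cd_{\mathbb Q}(\pi_1X),\ \cd_{\mathbb Q}(\pi_1Y_i)+1:i\in I\}$.
\end{theorem}

The main technical result of \cite{Ar1} says that $C(9)$ implies $\pi_2\bar X^*=0$ in every dimension. We prove this under a hypothesis weaker than \eqref{A}.

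\begin{theorem}\label{thm:C}
If every $(a,b)$-cycle satisfies
\begin{equation}\label{C}\tag{C}
\max\{2a+b,\ a+2b\}\ge12\quad\text{and}\quad(a,b)\ne(0,6),
\end{equation}
then $\pi_2\bar X^*=0$.
\end{theorem}

These results fall short of a complete answer in higher dimensions. The examples in Section~\ref{sec:ex} show that a weakening of $C(8)$ which admits a pair with $\max\{2a+b,a+2b\}<12$ cannot force $\pi_2\bar X^*=0$. Among such weakenings, the only pair we leave undecided for $\pi_2$ is therefore $(0,6)$. For contractibility five pairs are undecided, namely $(5,2)$, $(2,5)$, $(1,6)$, $(0,7)$ and $(0,6)$.

The proof of Theorem~\ref{thm:A} has two parts. First, we triangulate a diagram using its cone-cells as vertices, and show that each triangle accounts for few pieces. This is a weight argument in the tradition of \cite{Ger}, and is related to the theorem of Cheong, Har-Peled, Kim and Kim that a fan-crossing free graph on $n$ vertices has at most $4n-8$ edges \cite{CHKK}. Second, we show that finitely many conjugates of the $\pi_1Y_i$ always generate a free product of such conjugates. This is a local version of the Cohen--Lyndon property \cite{CL}. The route from that property to asphericity is the one taken in \cite{Ar2}, where the full property is proved under $C(9)$. We obtain the free product differently, by splitting off one relator at a time along a tree.

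\subsection{Structure of the paper}
Section~\ref{sec:back} fixes notation and puts minimal diagrams in a convenient position. Section~\ref{sec:weights} contains the curvature estimates. In Section~\ref{sec:main} we prove the free product theorem, Theorem~\ref{thm:free}, and deduce the positive results above. Section~\ref{sec:ex} gives the spherical examples.

\section{Background}\label{sec:back}

\subsection{Convex subcomplexes}
We use the following standard facts about the CAT(0) cube complex $\tX$; see \cite{Sag,Wise}. The carrier $N(H)\cong H\times[0,1]$ of a hyperplane $H$ is convex, and is crossed by $H$ and by the hyperplanes that cross $H$. A convex subcomplex $Z$ has a nearest point projection $\pi_Z$. The hyperplanes separating a vertex $u$ from $\pi_Z(u)$ are those separating $u$ from $Z$. The hyperplanes separating $\pi_Z(u)$ from $\pi_Z(v)$ are those that cross $Z$ and separate $u$ from $v$. For convex $Z,Z'$ we have:
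\begin{enumerate}
\item[(F1)] If $u\in Z$ and every hyperplane separating $u$ from $v$ crosses $Z$, then $v\in Z$.
\item[(F2)] If $Z$ meets $Z'$, then $\pi_Z(Z')=Z\cap Z'$, so a hyperplane crossing both crosses $Z\cap Z'$.
\item[(F3)] If $H$ separates $Z'$ from $Z$ and $N(H)$ meets $Z$, then $\pi_Z(Z')\subset Z\cap N(H)$. Such an $H$ exists whenever $Z\cap Z'=\emptyset$.
\end{enumerate}
The convex hull $\Hull(q)$ of a combinatorial geodesic $q$ is spanned by the geodesics with the same endpoints.

\subsection{Cubical small-cancellation theory}
Cubical presentations and their pieces were introduced by Wise \cite{Wise}. As usual, $X$ and the $Y_i$ are connected, and $\pi_1Y_i$ is assumed to be normal in $\Stab_{\pi_1X}(\widetilde Y_i)$. The presentation is \emph{minimal} if these two groups are equal for each $i$.

By a \emph{relator} we now mean a translate $Y=g\widetilde Y_i\subset\tX$. Relators with different indices $i$ are regarded as different. Each relator is convex and carries the group $R_Y=g\,\pi_1Y_i\,g^{-1}$, with $Y/R_Y\cong Y_i$.

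\begin{definition}[Pieces and cycles]
A \emph{cone-piece} of $Y$ is a combinatorial path in $Y\cap Y'$, for a relator $Y'\ne Y$. A \emph{wall-piece} of $Y$ is a combinatorial path in $Y\cap N(H)$, for a hyperplane $H$ disjoint from $Y$. An \emph{$(a,b)$-cycle} is a concatenation of $a$ cone-pieces and $b$ wall-pieces of $Y$ that joins a vertex $v$ to $rv$, where $1\ne r\in R_Y$.
\end{definition}

Conditions \eqref{A}, \eqref{B} and \eqref{C} persist when $a$ or $b$ increases, so it does no harm to count trivial paths as pieces of either kind. Note that \eqref{A} implies \eqref{C}.

\begin{definition}[Systems]
A set $\cS$ of relators is a \emph{system} if it is invariant under its \emph{group} $K=\langle R_Y:Y\in\cS\rangle$. Let $X_\cS$ be obtained from $\tX/K$ by attaching a cone along $Y/R_Y\to\tX/K$ for one $Y$ in each $K$-orbit of $\cS$.
\end{definition}

The space $X_\cS$ is simply connected. For the system of all relators, $K=\ker(\pi_1X\to G)$, and we define $\bar X^*=X_\cS$. Theorem~\ref{thm:pi2} will show that the attaching maps are embeddings, so that this is the reduced space of \cite{Ar1}.

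\subsection{Pictures}
Fix a system $\cS$ with group $K$. We work with the duals of diagrams.

\begin{definition}[Picture]
A \emph{picture} is a map from a compact connected planar surface $P$ to $\tX/K$, in general position with respect to the hyperplanes, together with a family of \emph{cusps}. A cusp is a boundary circle (an \emph{inner} cusp) or a boundary interval (an \emph{outer} cusp), with a lift to $Y/R_Y$ for some $Y\in\cS$.

The hyperplanes pull back to \emph{curves} in $P$, whose lifts to $\widetilde P$ are \emph{lines}. The complementary regions are \emph{faces}. In $\widetilde P$, each line $\ell$ is labelled by a hyperplane $h(\ell)$, each face by a vertex, and each cusp by a relator. Faces adjacent along $\ell$ are labelled by the ends of an edge dual to $h(\ell)$; crossing lines have crossing labels; and the faces along a cusp have labels in its relator. We modify pictures by modifying these equivariant data. An end of a curve at a cusp is a \emph{ray}, and consecutive rays \emph{read} a path in the relator.
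\end{definition}

A picture is \emph{spherical} if all its boundary circles are inner cusps. It then defines a class in $\pi_2X_\cS=H_2(X_\cS)$. These classes generate: cut any sphere along the circles where it enters the cones, and cap off each circle in its cone. Since $\tX$ and the relators are contractible, the class depends only on $\pi_1P\to K$ and on the labels of the cusps.

\begin{definition}[Chains and fillings]\label{def:chain}
A geodesic $q$ in $\tX$ is \emph{clean} if, for every $Z\in\cS$, each non-trivial path in $Z\cap\Hull(q)$ is a wall-piece of $Z$. A \emph{chain} of length $k\ge1$ is a sequence
\[
(Z_0,q_1,Z_1,\dots,q_k,Z_k),\qquad Z_k=gZ_0,\quad g\in K,
\]
such that:
\begin{enumerate}
\item each $Z_j$ is a member of $\cS$ or a single vertex (with trivial group);
\item the relators among $Z_1,\dots,Z_k$ lie in distinct $K$-orbits;
\item $q_j$ is a clean, possibly trivial, geodesic from $Z_{j-1}$ to $Z_j$, and no hyperplane crossing $q_j$ crosses $Z_{j-1}$ or $Z_j$.
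\end{enumerate}
A \emph{filling} is a picture with one boundary circle mapping to $q_1p_1\cdots q_kp_k$, the others being inner cusps. Here $p_j$ may be \emph{any} path in $Z_j/R_{Z_j}$ from the image of the end of $q_j$ to the image of the start of $q_{j+1}$, where $q_{k+1}=gq_1$. The intervals $p_j$ are the outer cusps, and the intervals $q_j$ are the \emph{borders}.
\end{definition}

Every chain has a filling, because $X_\cS$ is simply connected. A picture is \emph{minimal} if it minimises the number of inner cusps, and then the number of crossings, among the fillings of its chain or among the spherical pictures in its class. The next lemma records two of the usual reductions of \cite{Wise}.

\begin{lemma}\label{lem:reduce}
In a minimal picture, each inner cusp reads an essential closed path. A family of parallel curves without crossings that joins two different cusps reads a cone-piece.
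\end{lemma}

\begin{proof}
An inessential inner cusp could be filled with squares in its relator. A family as in the statement reads the same path at both ends, so we need only check that the relators at its ends differ. For two outer cusps this follows from Definition~\ref{def:chain}. Otherwise, if the relators were equal, cutting $P$ alongside the family would merge the two cusps and reduce the number of inner cusps.
\end{proof}

Suppose there are $m$ inner cusps, and put $T=2m-4$ for a spherical picture and $T=2m+k-2$ for a filling. If $T>0$, we identify $P$ with a truncation of a finite area hyperbolic surface $S$. The inner cusps become punctures, the borders become complete boundary geodesics, and the outer cusps become the ideal vertices between them. An ideal triangulation of $S$ has $T$ triangles.

Call the picture \emph{straight} if each curve is an arbitrarily small perturbation of a geodesic or of a short closed horocycle, and lines ending at the same cusp of $\widetilde P$ are disjoint.

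\begin{lemma}\label{lem:straight}
A minimal picture with $T>0$ may be taken to be straight.
\end{lemma}

\begin{proof}
Call the given picture \emph{old}. Delete its null-homotopic closed curves and the arcs whose lifts have both ends at one cusp. Pull the other curves tight, keeping endpoints on the borders fixed. This is possible because no line joins a border to itself or to an adjacent cusp, by Definition~\ref{def:chain}. Draw arcs with the same geodesic in parallel, in the order in which they left one of their two cusps. Closed curves with the same geodesic or horocycle keep their old relative position: lift them to the corresponding annular cover, and squeeze it onto a thin neighbourhood of its core. The number of crossings does not increase. Two surviving lines that were disjoint remain disjoint, each on the same side of the other.

It remains to label the new faces, for which we use Sageev's construction \cite{Sag}. The old lines are embedded, since hyperplanes of $\tX$ do not cross themselves. An \emph{orientation} is a choice of side for each old line, such that the chosen sides of disjoint lines intersect and all but finitely many chosen sides contain any given old face. Old faces define orientations. Any two orientations are joined by a sequence of orientations changing one line at a time.

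We claim that each orientation $\sigma$ has a vertex $f(\sigma)$ with the following property. For every old face $F$, the hyperplanes separating $f(\sigma)$ from the label of $F$ are those labelling an odd number of the lines on which $\sigma$ and $F$ differ. This holds for old faces. Suppose it holds for $\sigma$, and let $\sigma'$ be an orientation differing from $\sigma$ only on $\ell$. Then $\sigma$ orients every line disjoint from $\ell$ towards $\ell$. So $\sigma$ differs from an old face adjacent to $\ell$ only on lines meeting $\ell$. By (F1), $f(\sigma)\in N(h(\ell))$, and its reflection in $h(\ell)$ serves as $f(\sigma')$.

Each new face defines an orientation, if we place it outside all deleted lines, and so receives a label. The labels along the borders are unchanged. A new face at a cusp differs from an old face at that cusp only on lines ending there, so its label lies in the relator by (F1).
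\end{proof}

From now on, minimal pictures with $T>0$ are straight. A \emph{fan} is an embedded triangle in $S$ with its apex at a cusp, two geodesic legs, and its base on a curve or a border. We allow one leg to lie on a border.

\begin{lemma}\label{lem:fan}
Consider a fan in a minimal picture, containing at least one ray at its apex, which is labelled $Y$. These rays read a wall-piece $p$. More precisely, if the base lies on a line $\ell$ and no other arc of the picture inside the fan joins the two legs, then $h(\ell)$ is disjoint from $Y$ and $p\subset N(h(\ell))$.
\end{lemma}

\begin{proof}
An arc joining the legs is the base of a smaller fan with the same rays, so we may assume there is no such arc. By straightness, every arc in the fan then has an end on the base. If the base lies on a border $q$, then (F1) shows that all faces of the fan have labels in $\Hull(q)$. So $p$ is a wall-piece, as $q$ is clean.

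If the base lies on $\ell$, then all faces of the fan have labels in $N(h(\ell))$, again by (F1). Suppose that $h(\ell)$ crosses $Y$. By Definition~\ref{def:chain}, neither leg lies on a border. Replace the base by the two legs, so that $\ell$ is cut into two lines ending at the cusp, and reflect the label of every face of the fan in $h(\ell)$. The labels along the cusp stay in $Y$ by (F1). Each new crossing on a leg replaces a crossing on the base, and the crossings of the base with the rays disappear. This contradicts minimality.
\end{proof}

\section{Weights on pictures}\label{sec:weights}

Throughout this section, one unit of weight corresponds to an angle of $\pi/12$.

\subsection{Arbitrary dimension}
Fix a minimal picture with $T>0$. We call the edges of an ideal triangulation of $S$ \emph{seams}. The borders are seams, and a line ending on a border counts as crossing it. A \emph{loop} is a seam with both ends at the same cusp of $S$.

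A line can meet a triangle with vertices $1,2,3$ in three ways. It can run \emph{along} a seam. It can \emph{turn} at $i$, crossing the two seams at $i$. Or it can be a ray \emph{in the corner} $i$, crossing the opposite seam; the corner is then \emph{occupied}. A line \emph{cuts} the corner $i$ if it turns at $i$ or is a ray in one of the other two corners. In that case it crosses all the rays in the corner $i$ inside the triangle.

\begin{lemma}\label{lem:flip}
There is an ideal triangulation $\cT$ in which the rays in each corner read a wall-piece.
\end{lemma}

\begin{proof}
We flip seams along a ray, as in \cite{Mos,Hat}. The \emph{score} of a triangulation is the number of occupied corners plus twice the number of ends of seams that have a ray along them. It is at most twice the number of rays. Choose $\cT$ of maximal score.

Call an occupied corner \emph{exposed} if no line cuts it, and the opposite seam is not a border and has no line along it. The rays in an occupied corner that is not exposed fill a fan. By Lemma~\ref{lem:fan}, it is enough to show that the rays in an exposed corner of $\cT$ are the rays in a non-exposed corner of some other triangulation.

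Let $\iota(e)$ be the number of times the curves cross a seam $e$. Suppose that the corner $1$ of the triangle $123$ is exposed. Then the corners $2$ and $3$ are unoccupied, and every line crossing $12$ or $13$ goes on to cross $23$. Hence
\begin{equation}\label{eq:flip}
\iota(23)>\iota(12)+\iota(13).
\end{equation}
So $23$ is not glued to another side of this triangle, and it can be flipped. Let $234$ be the adjacent triangle, and replace $23$ by $14$. At each of $2$ and $3$, an unoccupied corner merges with its neighbour across a seam with no ray along it, which leaves the score unchanged. At each of $1$ and $4$ a corner is subdivided, which cannot lower the score. By maximality, all the rays in the old corner $1$ lie in one new corner, say the one opposite $24$.

If this corner is still exposed, then $\iota(14)<\iota(24)$ by \eqref{eq:flip}. So the sum of $\iota$ over all seams except the one opposite our corner has decreased. The score is still maximal, so we may repeat the step, and the process terminates.
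\end{proof}

Fix such a triangulation $\cT$. A seam has \emph{type} $\tw$ if some line crosses it, and type $\tc$ otherwise.

\begin{definition}[Slots and weights]
An occupied corner $i$ of a triangle is \emph{marked} if, for each of the other two vertices $j$, either the seam $ij$ has type $\tc$ or some line turns at $j$. Marked corners have type $\tw$.

The \emph{slots} at a cusp are the ends of seams and the marked corners there, in their cyclic or linear order. A \emph{transition} is the passage from a slot to the next. A transition between two seams is \emph{tied} if a line turns at the corner between them. A transition between a seam and a marked corner is \emph{tied} if a line crosses the seam and cuts the corner.

A tied transition has weight $2$. An untied one has weight $3$ if its slots have different types, and weight $4$ otherwise. Let $W(v)$ be the total weight of the transitions at a cusp $v$.
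\end{definition}

Both slots of a tied transition have type $\tw$. An occupied corner that is not marked has an adjacent seam of type $\tw$ such that every line crossing the seam cuts the corner.

\begin{lemma}\label{lem:triangle}
The transitions in a triangle have total weight at most $12$.
\end{lemma}

\begin{proof}
If no corner is marked, there are just three transitions.

Suppose only the corner $1$ is marked, so that $23$ has type $\tw$. For $j=2,3$, consider the transition between $1j$ and the corner $1$, together with the transition at $j$. If $1j$ has type $\tc$, both have weight $3$. Otherwise a line turns at $j$, so their weights add up to at most $4+2$.

Suppose exactly the corners $1$ and $2$ are marked. A ray in the corner $2$ ties the corner $1$ to $13$, and symmetrically the corner $2$ is tied to $23$. As $13$ has type $\tw$ and the corner $1$ is marked, a line turns at $3$. These three transitions weigh $6$ in all. The other two involve $12$. If $12$ has type $\tc$, they weigh $3$ each. Otherwise lines turn at both $1$ and $2$, and they weigh $2$ each.

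If all corners are marked, the rays tie all six transitions.
\end{proof}

A \emph{block} is a single slot, or two consecutive slots whose transition is tied. It has the type of its slots.

\begin{lemma}\label{lem:blocks}
Let $v$ be a cusp without loops, and divide its slots into blocks. The path read at $v$ is a concatenation of one cone-piece for each block of type $\tc$ and one wall-piece for each block of type $\tw$, in order. Some of these may be trivial.
\end{lemma}

\begin{proof}
Assign the rays along a seam, or in a marked corner, to that slot. Assign the rays in an unmarked corner to an adjacent seam of type $\tw$ all of whose crossing lines cut the corner. Each block receives an interval of rays.

For a block of type $\tc$ apply Lemma~\ref{lem:reduce}, and for a single corner apply Lemma~\ref{lem:flip}. For any other block, there is a line that crosses its seams and cuts its marked corner, if it has one. Any such line also cuts the unmarked corners assigned to the block, so it crosses all the rays of the block inside the open star of $v$. This star is embedded, since $v$ has no loops. So the rays fill a fan, and Lemma~\ref{lem:fan} applies.
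\end{proof}

A run of $j$ slots joined by tied transitions can be divided into $\lceil j/2\rceil$ blocks, and $4(\lceil j/2\rceil-1)\le2(j-1)$. This gives the following.
\begin{enumerate}
\item[$(\ast)$] An interval of slots, or a circle of slots with an untied transition, can be divided into blocks so that its weight is at least the sum obtained by counting $4$ for consecutive blocks of the same type and $3$ for consecutive blocks of different types.
\end{enumerate}

\begin{proposition}\label{prop:GB}
Assume \eqref{C}. A minimal spherical picture has at most two cusps. A minimal filling of a chain of length $k\le2$ has no inner cusps. In a minimal filling of a chain of length $k\ge3$, the triangulation $\cT$ has no loops and
\[
\sum_{v\ \mathrm{outer}}W(v)\le12(k-2).
\]
\end{proposition}

\begin{proof}
Suppose $T>0$, and let $v$ be an inner cusp without loops. We claim that $W(v)\ge24$. If some transition at $v$ is untied, let $(\ast)$ give $a$ blocks of type $\tc$ and $b$ of type $\tw$. By Lemmas~\ref{lem:reduce} and~\ref{lem:blocks}, $(a,b)$ satisfies \eqref{C}. The type changes at most $2\min\{a,b\}$ times, so
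\[
W(v)\ge4(a+b)-2\min\{a,b\}=2\max\{2a+b,a+2b\}\ge24.
\]
If all $j$ transitions at $v$ are tied, we obtain a $(0,\lceil j/2\rceil)$-cycle. Then $j\ge13$ and $W(v)\ge26$.

If there is a loop, an innermost one bounds a monogon containing $n\ge1$ inner cusps, none of which has a loop. The monogon consists of $2n-1$ triangles, so Lemma~\ref{lem:triangle} gives $24n\le12(2n-1)$, which is absurd. Thus there are no loops, and
\[
24m+\sum_{v\ \mathrm{outer}}W(v)\le12T.
\]
This is impossible for a spherical picture. For a filling it is the stated inequality, which forces $k\ge3$ because every cusp has positive weight.
\end{proof}

\subsection{Dimension two}
In a square complex no three hyperplanes cross pairwise, and we can use the faces of the picture in place of triangles.

\begin{proposition}\label{prop:GB2}
Assume $\dim X\le2$ and \eqref{B}. A minimal spherical picture has at most two cusps. A minimal filling of a chain $(Y,q,gY)$ with $q$ trivial has no inner cusps.
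\end{proposition}

\begin{proof}
Suppose otherwise, so that $T>0$, and regard the cusps as points. There is a closed disc $D$ with a cusp in its interior, whose boundary misses the curves and cusps except possibly at one cusp. Choose $D$ with the fewest interior cusps. The cusps, crossings and curves in $D$ form a plane graph. Let $\Gamma$ be a component containing an interior cusp.

By the choice of $D$, a bounded region of $\Gamma$ contains no cusps, and hence no curves, so it is a face. For the same reason, no curve without crossings joins an interior cusp to itself.

A bounded face is not a monogon, by straightness, and is not a triangle with three crossings, as $\dim X\le2$. A bigon has both corners at cusps. Indeed, the only alternative allowed by straightness is a bigon between closed curves with the same core. Since $\Gamma$ is connected and contains a cusp, a third line would cross both, which is impossible.

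Assign weights to the corners of $\Gamma$ as follows. A corner at a cusp has weight $0$ in a bounded bigon. In a bounded triangle with one, two or three corners at cusps, these corners have weight $0$, $3$ or $4$ respectively. Every other corner has weight $6$. A bounded face with $n$ corners then has total weight at most $12(n-2)$, and each crossing has total weight $24$.

At an interior cusp, cut the circle of rays at the corners of positive weight. Each resulting group either consists of parallel curves without crossings, or of rays that meet the same line first. In the first case it reads a cone-piece by Lemma~\ref{lem:reduce}. In the second it reads a wall-piece, by Lemma~\ref{lem:fan} applied to each ray. We obtain an $(a,b)$-cycle. The weight between two cone-pieces is at least $4$, between two wall-pieces it is $6$, and otherwise it is at least $3$. If the kind of piece changes $2j$ times, then $j\le\min\{a,b\}$, and the cusp has weight at least
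\[
6j+4(a-j)+6(b-j)\ge\max\{6b,\ 4a+2b\}\ge24.
\]
Write $W$ for total weight and $n_F$ for the number of corners of a region $F$ of $\Gamma$. Euler's formula gives
\[
\sum_v\bigl(24-W(v)\bigr)+\sum_F\bigl(W(F)-12(n_F-2)\bigr)=48.
\]
The cusp on $\partial D$, if any, contributes at most $24$. The unbounded region contributes $24-6n_F<24$. No other term is positive, which is a contradiction.
\end{proof}

\section{Main theorem}\label{sec:main}

We begin with the direct consequences of the two propositions, which include Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:pi2}
Assume either \eqref{C}, or $\dim X\le2$ and \eqref{B}. Let $\cS$ be a system with group $K$.
\begin{enumerate}
\item If $Y\in\cS$, $g\in K$ and $Y\cap gY\ne\emptyset$, then $g\in R_Y$. So $\Stab_K(Y)=R_Y$, and $Y/R_Y$ embeds in $\tX/K$.
\item $\pi_2X_\cS=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $q$ be the trivial path at a vertex $u\in Y\cap gY$. The chain $(Y,q,gY)$ has a filling without inner cusps, so its boundary lifts to a closed path in $\tX$. Thus $rgu=u$ for some $r\in R_{gY}$. Since $K$ acts freely, $g\in R_{gY}$. Hence $gY=Y$ and $g\in R_Y$.

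(2) A minimal spherical picture has at most two cusps, and it cannot have exactly one by Lemma~\ref{lem:reduce}. If it has two, then $\widetilde P$ is a strip whose sides have labels $Y,Y'$, and a generator of $\pi_1P$ maps to a non-trivial $r\in R_Y\cap R_{Y'}$. We have $Y\ne Y'$, or the cusps could be merged. As $\pi_Y(Y')$ is $r$-invariant, (F2) or (F3) gives a cycle consisting of one piece, which is excluded. So the picture is a sphere in the aspherical space $\tX/K$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:A}, we assume \eqref{A}. Let $\cS$ be a system with group $K$.

\begin{definition}
An edge $y$ of $Y\in\cS$ is \emph{linked} if $y=\pi_Y(e)$ for an edge $e$ of another member of $\cS$, and is \emph{free} otherwise. The relator $Y$ is \emph{surrounded} if a path of linked edges joins some vertex $v$ to $rv$, with $1\ne r\in R_Y$.
\end{definition}

\begin{construction}[Ladders]\label{con:ladder}
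Let $e$ be an edge whose projection $y=\pi_Y(e)$ is an edge. Both are dual to one hyperplane $E$. Let $u$ be an end of $e$, and let $q$ be a geodesic from $\pi_Y(u)$ to $u$. The hyperplanes crossing $q$ cross $E$ and miss $Y$. The hull of $q$ lies in $N(E)$ and meets $Y$ in one vertex. At each vertex $w$ of this hull, the edge $e_w$ dual to $E$ projects to $y$.

Let $Z\in\cS\setminus\{Y\}$. If $E$ misses $Z$, then paths in $Z\cap\Hull(q)$ are wall-pieces. If $E$ crosses $Z$ and $w\in Z\cap\Hull(q)$, then $e_w\subset Z$ by (F1). We use this in two ways.

If $y$ is free, no such $w$ exists, so $q$ is clean.

If $y$ is linked, choose $e$ as close to $y$ as possible among the edges that project to $y$ and lie in some $Y'\in\cS\setminus\{Y\}$. Then $w$ can only be $u$, so again $q$ is clean. Moreover $Y'\cap\Hull(q)=\{u\}$, so by (F2) no hyperplane crossing $q$ crosses $Y'$. We say that $y$ \emph{leads to $Y'$ along $q$}. The \emph{entrance} is the convex set $Q=Y\cap Y'$ if $q$ is trivial. Otherwise it is $Q=Y'\cap N(H)$, where $H$ is dual to the last edge of $q$. Every path in $Q$ is a piece of $Y'$, and $\pi_{Y'}(Y)\subset Q$ by (F2) and (F3).
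\end{construction}

Call a path in a relator \emph{short} if it is a concatenation of at most three pieces, at most two of which are cone-pieces. For an entrance $Q$, let $\Omega(Q)$ be the union of the short paths that start in $Q$. The next lemma is the only place where we need \eqref{A} rather than \eqref{C}.

\begin{lemma}\label{lem:antipode}
If $Y$ is surrounded and $Q\subset Y$ is an entrance, then $Y$ has a linked edge none of whose $R_Y$-translates lies in $\Omega(Q)$.
\end{lemma}

\begin{proof}
Suppose that $\Omega(Q)$ meets $r\Omega(Q)$, where $1\ne r\in R_Y$. Two short paths and a path in $rQ$ then form an $(a,b)$-cycle with $a\le5$ and $a+b\le7$, contrary to \eqref{A}. So the translates of $\Omega(Q)$ by distinct elements of $R_Y$ are disjoint. A path in their union stays in one of them, and cannot join $v$ to $rv$ with $r\ne1$.
\end{proof}

\begin{proposition}\label{prop:extreme}
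If $\cS$ is non-empty and has finitely many $K$-orbits, then some member of $\cS$ is not surrounded.
\end{proposition}

\begin{proof}
Suppose all are surrounded, and start with a linked edge $y_0$ of some $Z_0\in\cS$. Inductively, let $y_{j-1}$ lead to $Z_j$ along $q_j$, with entrance $Q_j$, and let $y_j\subset Z_j$ be given by Lemma~\ref{lem:antipode}. Stop when a $K$-orbit is first repeated, and discard the terms before its first occurrence. After renumbering we have a chain $(Z_0,q_1,\dots,q_k,Z_k)$. Take a minimal filling.

If $k\le2$, the filling is a disc without inner cusps, by Proposition~\ref{prop:GB}. For $k=1$ this gives $Z_0=Z_1$, which is false. For $k=2$ it gives $rZ_2=Z_0$ for some $r\in R_{Z_1}$. Then $ry_1\subset\pi_{Z_1}(Z_0)\subset Q_1$, contrary to the choice of $y_1$.

So $k\ge3$. Let $v_j$ be the outer cusp between $q_j$ and $q_{j+1}$. Put $\varphi=1$ on seams and blocks of type $\tw$, and $\varphi=0$ on those of type $\tc$. A border has type $\tc$ exactly when its path is trivial. Define
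\[
W'(v_j)=W(v_j)+\varphi(q_j)-\varphi(q_{j+1}).
\]
Then $\sum W'(v_j)=\sum W(v_j)\le12(k-2)$, and $W'(v_k)>0$. To reach a contradiction, we show that $W'(v_j)\ge12$ for $1\le j<k$.

Divide the slots at $v_j$ into blocks $B_0,\dots,B_t$, where $B_0$ is the end of the border $q_j$ alone and the other blocks are given by $(\ast)$. Lift the cusp so that it reads a path in $Z_j$ from the end of $q_j$ to the start of $rq_{j+1}$, where $r\in R_{Z_j}$. Let $\beta_0\cdots\beta_t$ be the decomposition of Lemma~\ref{lem:blocks}.

First, $\beta_0$ lies in $Q_j$. If $q_j$ is trivial, the rays of $B_0$ run along the border without crossings, so $\beta_0\subset Z_{j-1}\cap Z_j$. Otherwise, take the fan for $B_0$ with one leg on the border and with its base on the line that meets the border nearest to $v_j$. No other arc joins the legs, so Lemma~\ref{lem:fan} gives $\beta_0\subset Q_j$.

Second, $\beta_t$ followed by the edge $ry_j$ is a single piece, of the type of $B_t$. If $q_{j+1}$ is trivial, both lie in $Z_j\cap rZ_{j+1}$. Otherwise, take the fan for $B_t$ with one leg on the border. By Lemma~\ref{lem:fan}, $\beta_t\subset N(H)$ for a hyperplane $H$ crossing $rq_{j+1}$; if $\beta_t$ is trivial, take the first such hyperplane. Now $H$ misses $Z_j$ and crosses the hyperplane dual to $ry_j$, so $ry_j\subset N(H)$ by (F1).

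By the choice of $y_j$, the path $\beta_1\cdots\beta_t\cdot ry_j$ is not short. So either $t\ge4$, or $t=3$ and $B_1,B_2,B_3$ all have type $\tc$.

Add $\varphi(B_{s-1})-\varphi(B_s)$ to the amount counted for the step from $B_{s-1}$ to $B_s$. The adjusted amounts add up to at most $W'(v_j)$. A step into a block of type $\tc$ now counts $4$, and a step from $\tc$ to $\tw$ counts $2$. A step from $\tw$ to $\tw$ counts $4$, except that the first step may be tied and count $2$. In particular, two consecutive steps never both count $2$. Hence $W'(v_j)\ge12$ in both cases.
\end{proof}

The free edges of a relator that is not surrounded will give a splitting of $K$. The next lemma keeps the cuts coming from different translates apart.

\begin{lemma}\label{lem:disjoint}
Let $Y\in\cS$ and $g\in K$. Suppose that edges $e,e'$ share a vertex, and that $\pi_Y(e)$ and $\pi_{gY}(e')$ are free edges. Then $gY=Y$.
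\end{lemma}

\begin{proof}
Let $u$ be the common vertex. Construction~\ref{con:ladder} gives clean geodesics $q$ and $q'$ from $Y$ and $gY$ to $u$, and $(Y,q,\{u\},q'^{-1},gY)$ is a chain. By Proposition~\ref{prop:GB} it has a filling without inner cusps. As in Theorem~\ref{thm:pi2}(1), this gives $g\in R_Y$.
\end{proof}

\begin{theorem}\label{thm:free}
Assume \eqref{A}, and let $\cS$ be a system with finitely many orbits under its group $K$. Then $K=R_{Z_1}*\cdots*R_{Z_n}$ for some set of orbit representatives $Z_1,\dots,Z_n$.
\end{theorem}

\begin{proof}
We use induction on the number of orbits, the empty system being trivial. By Proposition~\ref{prop:extreme}, some $A\in\cS$ is not surrounded. So $R_A$ acts freely on the components of the graph formed by the vertices and linked edges of $A$. Choose an $R_A$-equivariant map $c\colon A^{(0)}\to R_A$ that is constant on these components.

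Let $\cA$ be the $K$-orbit of $A$. For $B=gA\in\cA$, define $c_B\colon\tX^{(0)}\to K$ by
\[
c_B(u)=g\,c(\pi_A(g^{-1}u)).
\]
This is well defined because $\Stab_K(A)=R_A$, and it satisfies $c_{gB}(gu)=g\,c_B(u)$ for all $g\in K$. Say that $B$ \emph{severs} an edge if $c_B$ differs at its two ends. Such an edge projects to a free edge of $B$. So $c_B$ takes a constant value $c_B(Z)$ on each $Z\in\cS\setminus\{B\}$.

We claim that if $u$ is an end of an edge severed by $B$, then
\begin{equation}\label{eq:adj}
c_{B'}(u)=c_{B'}(B)\qquad\text{for all }B'\in\cA\setminus\{B\}.
\end{equation}
Otherwise $B'$ severs an edge of a geodesic from $\pi_B(u)$ to $u$. By Construction~\ref{con:ladder}, every vertex of this geodesic lies on an edge that projects to a free edge of $B$. Lemma~\ref{lem:disjoint} then gives $B'=B$, a contradiction.

Call two vertices of $\tX$ equivalent if every $c_B$ agrees on them. Let $\Lambda$ be the bipartite graph whose vertices are the members of $\cA$ and the equivalence classes, with $B$ joined to $[u]$ when \eqref{eq:adj} holds. Each $B$ is adjacent to the classes of its own vertices. The ends of an edge of $\tX$ are either equivalent or, by the claim, lie in classes with a common neighbour. So $\Lambda$ is connected.

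For fixed $B$, the function $c_B$ is defined on all other vertices of $\Lambda$, and is constant on each component of $\Lambda\setminus\{B\}$. It takes different values on different neighbours of $B$, since all the other functions agree on them. So no circuit passes through $B$, and $\Lambda$ is a tree.

The group $K$ acts on $\Lambda$. An element fixing the edge from $B$ to $[u]$ satisfies $g\,c_B(u)=c_B(u)$, so edge stabilisers are trivial. The stabiliser of $B$ is $R_B$. Each $Z\in\cS\setminus\cA$ lies in one class, which $R_Z$ fixes. Thus $K$ is generated by vertex stabilisers, so $\Lambda/K$ is a tree. By Bass--Serre theory \cite{Ser},
\[
K=R_A*\Bigl(\mathop{\ast}_{x}K_x\Bigr),
\]
where $x$ runs over suitable representatives of the orbits of classes and $K_x$ is the stabiliser of $x$.

Let $\cS_x$ consist of the members of $\cS\setminus\cA$ lying in the class $x$. The retraction $K\to K_x$ sends each $R_Z$ with $Z\in\cS$ either to the trivial group or to some $R_{Z'}$ with $Z'\in\cS_x$. So $\cS_x$ is a system with group $K_x$. The $K$-orbits in $\cS\setminus\cA$ correspond bijectively to the $K_x$-orbits in the various $\cS_x$. The inductive hypothesis therefore applies to each $\cS_x$, and completes the proof.
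\end{proof}

Now let $\cS$ be the system of all relators. By Theorem~\ref{thm:pi2}(1), $\bar X^*$ is the quotient by $K$ of $\tX$ with every relator coned off. Hence $G$ acts on $\bar X^*$. The action is free away from the cone points, whose stabilisers are the groups $\Stab_{\pi_1X}(Y)/R_Y$. If $X^*$ is minimal, the action is free and the quotient is $X^*$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The spaces $\tX/K$ and $Y/R_Y$ are aspherical, and $\bar X^*$ is simply connected. By the Mayer--Vietoris sequence and the theorems of Hurewicz and Whitehead, it suffices to show that
\begin{equation}\label{eq:hom}
\bigoplus_{Y\in K\backslash\cS}H_n(R_Y)\longrightarrow H_n(K)
\end{equation}
is an isomorphism for every $n\ge1$.

For a finite set $F$ of relators, put $K_F=\langle R_Y:Y\in F\rangle$. Then $K_F\cdot F$ is a system with group $K_F$ and finitely many orbits. By Theorem~\ref{thm:free}, the analogue of \eqref{eq:hom} for this system is an isomorphism. The group $K$ is the directed union of the $K_F$, and homology commutes with directed unions, so \eqref{eq:hom} is onto. An element of its kernel involves finitely many relators, and dies in $H_n(K_F)$ for some $F$ containing them. These relators lie in distinct $K_F$-orbits, so the element is zero.

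If $X^*$ is minimal, its universal cover is $\bar X^*$, so it is a $K(G,1)$. The bound on $\gd(G)$ follows on replacing $X$ and the $Y_i$ by homotopy equivalent complexes of least dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:pi2}, $\bar X^*$ is $2$-connected. For $n\ge3$, both $H_n(\tX/K)$ and $H_{n-1}(Y_i)$ vanish, so $H_n(\bar X^*)=0$. Thus $\bar X^*$ is contractible, and the minimal case follows as above. A pair violating \eqref{B} is at most $(5,1)$ or at most $(4,3)$ in both coordinates, so the converse follows from Example~\ref{ex:2d}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
The complex $\bar X^*$ is contractible and finite dimensional, and all stabilisers are finite. We show that a non-trivial finite subgroup $F<G$ fixes exactly one point.

By Smith's theorem \cite[VII.10]{Bro}, the fixed set of an element of prime order $p$ is non-empty and acyclic mod $p$. It consists of cone points, so it is a single point. Every non-trivial element of $F$ commutes with a power of itself of prime order, and so also fixes exactly one point.

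We finish with the counting argument of \cite{Ar1}. Let $x_1,\dots,x_s$ represent the $F$-orbits of points with non-trivial stabiliser in $F$. Counting non-trivial elements by their fixed points gives
\[
|F|-1=\sum_{j=1}^s|F|\bigl(1-|F_{x_j}|^{-1}\bigr).
\]
Each summand is at least $|F|/2$, so $s=1$ and $F_{x_1}=F$. Hence $\bar X^*$ is an $\underline EG$.

Put $L_i=\Stab_{\pi_1X}(\widetilde Y_i)$, and let $M$ be a $\mathbb QG$-module. Since the groups $L_i/\pi_1Y_i$ are finite, the equivariant Mayer--Vietoris sequence gives, for $n\ge1$, an exact sequence
\[
\prod_iH^{n-1}(L_i;M)\longrightarrow H^n(G;M)\longrightarrow H^n(\pi_1X;M).
\]
By transfer, $H^{n-1}(L_i;M)$ embeds in $H^{n-1}(\pi_1Y_i;M)$. The bound on $\cd_{\mathbb Q}(G)$ follows.
\end{proof}

\section{Examples}\label{sec:ex}

Let $\Pi$ be the boundary of the snub cube or of the rhombicuboctahedron. In the first case each vertex lies in one square and four triangles. In the second it lies in three squares and one triangle. In both examples below the relators are embedded circles, so the presentations are minimal.

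\begin{example}[The pairs $(5,1)$ and $(4,3)$]\label{ex:2d}
Subdivide each square of $\Pi$ into four triangles from its centre, and let $\Sigma$ be the dual cell structure on the sphere. It is trivalent, and two faces meet in at most an edge. Its faces are pairwise disjoint squares, together with $24$ hexagons or $24$ heptagons respectively. Each hexagon is adjacent to one square, and each heptagon to three.

Let $X$ be the union of the $1$-skeleton and the squares, and let the $Y_i$ be the boundaries of the other faces. Then $X$ is non-positively curved, the inclusions are local isometries, and $X^*\cong S^2$. Every hyperplane carrier is a square or an edge, so a piece contains at most one edge of $Y_i$. An edge of $Y_i$ is a wall-piece if it lies in a square and a cone-piece otherwise, and it is never both. An essential closed path traverses every edge. So all cycles have $(a,b)\ge(5,1)$ in the first case, and $(a,b)\ge(4,3)$ in the second.
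\end{example}

\begin{example}[The pairs $(1,5)$ and $(3,4)$]\label{ex:3d}
Let $\Sigma$ be dual to the barycentric subdivision of $\Pi$. It has a square for each edge of $\Pi$, a hexagon for each triangle, an octagon for each square, and a \emph{vertex polygon} for each vertex. Let $X$ consist of the $1$-skeleton, the squares, and one $3$-cube for each hexagon. The cube is attached to the boundary of the hexagon along the six edges that avoid a pair of opposite vertices. Let the $Y_i$ be the boundaries of the remaining faces.

Each link in $X$ is a $2$-simplex, a $2$-simplex with a pendant edge, or an edge together with a point. So $X$ is non-positively curved. No corner of a $Y_i$ spans a square, so the inclusions are local isometries. Each cube deformation retracts to a disc spanning its hexagon, so $X^*\simeq S^2$.

The edges of the $Y_i$ that are cone-pieces are those where a vertex polygon meets an octagon coming from a square of $\Pi$. Each is a maximal piece and lies in no square of $X$. In particular, cycles in these octagons have $(a,b)\ge(4,4)$.

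A vertex polygon also has one edge on each adjacent square of $\Sigma$, and no wall-piece contains two of these edges. Indeed, suppose one contained $ded'$, where $d,d'$ lie on squares of $\Sigma$. Then $e$ would lie on a hexagon, and the hyperplane would be dual to both edges of that hexagon adjacent to $e$. But these edges have different directions in the cube. So cycles in the vertex polygons have $(a,b)\ge(1,5)$ for the snub cube, and $(a,b)\ge(3,4)$ for the rhombicuboctahedron.
\end{example}

Both presentations in Example~\ref{ex:3d} satisfy \eqref{B}, so Theorem~\ref{thm:B} fails in dimension $3$. The maximal pairs with $\max\{2a+b,a+2b\}<12$ are $(5,1)$, $(4,3)$, $(3,4)$ and $(1,5)$. Hence an upward closed set of pairs that contains $(4,4)$ and forces $\pi_2\bar X^*=0$ lies in the region $\max\{2a+b,a+2b\}\ge12$, as claimed in the introduction. We do not know whether this inequality alone implies that $\bar X^*$ is contractible.

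\end{document}
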